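# A short proof of the existence of feral curves on energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prasad proved that, under a Gromov–Witten or Seiberg–Witten hypothesis, every adapted cylinder over a regular energy level contains a feral pseudoholomorphic curve. We give a short proof that uses neither feral curve theory nor target-local or exhaustive Gromov compactness. The curve we obtain is a proper holomorphic half-cylinder with at most quadratic area growth.

## 1. Results

Let $(W^{2n+2},\Omega)$, $n\ge1$, be a closed connected symplectic manifold, and let $M=H^{-1}(0)$ be a regular level of a smooth function. Put $\omega=\Omega|_M$. A *framing* is a one-form $\lambda$ on $M$ for which $\lambda\wedge\omega^n$ is a volume form. It determines a vector field $X$ by $\lambda(X)=1$ and $\omega(X,\cdot)=0$.

Let $Z=\mathbb R\times M$, let $a$ be the $\mathbb R$-coordinate, and put $\sigma=da\wedge\lambda$. A translation-invariant almost complex structure $J$ on $Z$ is *adapted* if $J\partial_a=X$ and $J$ restricts to an $\omega$-compatible structure on $\xi=\ker\lambda\subset TM$. Lengths and areas in $Z$ refer to the metric $(\omega+\sigma)(\cdot,J\cdot)$. Thus $|da|=|\lambda|=1$, and a holomorphic curve $u$ has area $\int u^*(\omega+\sigma)$.

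A holomorphic curve $u:C\to Z$ is *$\omega$-finite* if $u$ is proper, $\int u^*\omega<\infty$, the image has finitely many components, $u(\partial C)$ is bounded, and $C$ has a noncompact component. It is *feral* if it also has finite genus and finitely many nodes, marked points and ends.

**Theorem 1** (Prasad [P2, Theorems 1.3 and 1.4]). *Assume one of the following.*

- **(GW)** *Some Gromov–Witten invariant of $W$ is nonzero and has two insertions represented by closed submanifolds $Y_-\subset\{H<0\}$ and $Y_+\subset\{H>0\}$. (This is the condition $\Psi^{W,M}\ne0$ of [P2].)*
- **(SW)** *$\dim W=4$ and $b_2^+(W)>1$. On $\{H\le0\}$, the form $\Omega$ is exact and the class $c_1(W)$ is nonzero.*

*Then for every framing $\lambda$ and every adapted $J$ there is an $\omega$-finite, and indeed feral, $J$-holomorphic curve in $Z$.*

In case (SW), [P2] also assumes $c_1(W)^2\neq0$, which we do not need. Theorem 1 supplies the curves from which invariant measures are built in [P1].

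**Previous work.** Feral curves were introduced by Fish and Hofer [FH1], who constructed them for energy levels in $\mathbb R^4$. The proof in [P2] is, to my knowledge, the only proof of Theorem 1. It relies on four substantial results:

- target-local Gromov compactness [F];
- exhaustive Gromov compactness [FH2];
- the exponential area bounds of [FH1];
- the energy threshold of [FH1].

It also requires a delicate neck construction and separate bounds on the numbers of components, nodes, boundary circles and ends. The later paper [P3] still uses the estimates of [FH1], and takes limits of sets instead of curves.

**What is new.** We use none of these four results, and we prove a more precise statement. Write $S^1=\mathbb R/\mathbb Z$, and call $\int u^*\Omega$ the *energy* of a curve in $W$.

**Theorem 2.** *Suppose there are constants $\delta,E,G>0$ with the following property.*

> $(*)$ *For every $\Omega$-tame almost complex structure on $W$ there is a closed connected nodal holomorphic curve, of energy at most $E$ and arithmetic genus at most $G$, that meets both $\{H\le-\delta\}$ and $\{H\ge\delta\}$.*

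*Then for every framing $\lambda$ and every adapted $J$ there is a proper $J$-holomorphic map $u:[0,\infty)\times S^1\to Z$ with*
$$\int u^*\Big(\omega+\frac{\sigma}{1+a^2}\Big)<\infty .$$

Such a map is feral: it is connected, has compact boundary, genus zero and one end, and has no nodes or marked points. Its area in $\{|a|\le R\}$ is $O(R^2)$. Section 6 checks that (GW) and (SW) each imply $(*)$, so Theorem 2 implies Theorem 1.

The main idea is to simplify the curves *before* taking a limit. A pigeonhole argument finds annuli of small energy that cross longer and longer parts of a stretched neck. These annuli cannot bubble, and they converge to the half-cylinder. A single pointwise inequality provides the neck, the area bounds and an approximate maximum principle.

**Credits.** The strategy of stretching curves across $M$ comes from [FH1, P2]. Lemma 3 isolates the computation behind [P2, Proposition 6.3]. Lemma 4(i) is the energy threshold of [FH1, Theorem 4], for which we give a direct proof. Counting the topology of a curve between level sets is in the spirit of [CM].

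## 2. One inequality and an explicit neck

Inequalities between two-forms are understood on pairs $(v,Jv)$. For example, $\omega\ge0$ and $\sigma\ge0$.

**Lemma 3.** *For every sufficiently small $c\in(0,\frac14]$ the following holds. Wherever a function $h=h(a)$ satisfies $|h|\le c$ and $h'\ge h^2/c$,*
$$\omega+d(h\lambda)\ \ge\ \tfrac12(\omega+h'\sigma).$$

*Proof.* Let $x$ and $y$ be the norms of the components of $v$ in $\operatorname{span}(\partial_a,X)$ and in $\xi$. Then $\sigma(v,Jv)=x^2$ and $\omega(v,Jv)=y^2$. Since $d\lambda(\partial_a,X)=0$, there is a constant $C\geq1$ with $|d\lambda(v,Jv)|\le C(xy+y^2)$. If $c\le1/(4C^2)$, then
$$|h\,d\lambda(v,Jv)|\le \big(C^2h^2x^2+\tfrac14y^2\big)+\tfrac14y^2\le\tfrac12h'x^2+\tfrac12y^2 .$$
Now use $d(h\lambda)=h'\sigma+h\,d\lambda$. ∎

By Moser's argument, for small $c$ the level $M$ has a collar $[-c,c]\times M\subset\{|H|<\delta\}$, with first coordinate $r$, on which
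$$\Omega=\omega+d(r\lambda).$$
Fix such a $c$ for which Lemma 3 holds. We may assume that $r$ and $H$ have the same sign. Indeed, over any component of $M$ where they do not, replace $r,a,\lambda,X$ by their negatives. Then $J$ is still adapted, and the conclusion of Theorem 2 is unchanged.

For each integer $L\ge5$ define
$$h_L(a)=-\frac{c\pi}{L}\cot\frac{\pi a}{L},\qquad 1\le a\le L-1 .$$
Since $\sin\theta<\theta<\tan\theta$ on $(0,\pi/2)$,
$$|h_L|<c,\qquad h_L'=\frac{h_L^2}{c}+\frac{c\pi^2}{L^2}=\frac{c\pi^2}{L^2\sin^2(\pi a/L)}\ \ge\ \frac{c}{\min(a,L-a)^2}.$$
Embed the *neck* $[1,L-1]\times M\subset Z$ in the collar by $r=h_L(a)$. On the neck, Lemma 3 gives
$$\Omega=\omega+d(h_L\lambda)\ \ge\ \frac12\Big(\omega+\frac{c\,\sigma}{\min(a,L-a)^2}\Big).\tag{1}$$

In particular $\Omega$ tames $J$ on the neck. The tame complex structures on a symplectic vector space form a contractible space, so $J$ extends to an $\Omega$-tame structure $J_L$ on $W$. Any extension will do.

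Extend $a$ to a continuous function $W\to[1,L-1]$. Outside the neck it equals $1$ where $H<0$ and $L-1$ where $H>0$.

## 3. Curves of small energy

The proof of Theorem 2 uses two textbook facts about holomorphic curves. Let $B(p)$ be the open ball of radius $\frac14$ about $p\in Z$.

**Monotonicity** [Si, §4.3]. There is $\alpha\in(0,1]$ such that every nonconstant compact connected holomorphic curve that passes through $p$, and has no boundary in $B(p)$, has area at least $\alpha$ in $B(p)$. The constant is independent of $p$ by translation invariance. The statement is local, so it also applies to curves in $(W,J_L)$ when $B(p)$ lies in the neck.

**Bubbling** [MS, §4.2]. Let $u_k$ be holomorphic maps from a fixed open Riemann surface to a fixed compact subset of $Z$, with bounded areas. Then either a subsequence converges in $C^\infty_{\rm loc}$, or rescaling produces a nonconstant holomorphic sphere $v$ in $Z$. Since $\omega\ge0$, this sphere satisfies $\int v^*\omega\le\sup_k\int u_k^*\omega$.

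The usual versions for closed tame manifolds suffice here, because every compact subset of $Z$ has a translate inside the neck of some $(W,J_L)$.

Put
$$\hbar=c\alpha/4,\qquad \epsilon=\hbar/3 .$$
These constants do not depend on $L$.

**Lemma 4.** *Let $u:S\to Z$ be nonconstant and holomorphic, with $S$ compact and connected. Let $m$ be the minimum or the maximum of $a\circ u$. Call a boundary circle* far *if $|a\circ u-m|\ge1$ on it. Suppose that either*

*(i) all boundary circles are far (there may be none), or*

*(ii) $S$ is an annulus, one boundary circle is far, and the other maps to a loop of length at most $\hbar$.*

*Then $\int_S u^*\omega\ge\hbar$.*

*Proof.* Let $S'=\{|a\circ u-m|<1\}$. We first show that $u|_{S'}$ has area at least $\alpha$. In case (i), apply monotonicity at a point of the curve where $a=m$. In case (ii), the curve contains points $p,p'$ with $a(p)=m$ and $|a(p')-m|=\frac34$. The balls $B(p)$ and $B(p')$ lie in $\{|a-m|<1\}$ and are at least $\frac14>\hbar$ apart. So one of them misses $u(\partial S)$, and monotonicity applies to it.

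Let $h=c\min(a-m-1,0)$ if $m$ is the minimum, and $h=c\max(a-m+1,0)$ otherwise. The Lipschitz function $h\circ u$ vanishes off $S'$. On $S'$ we have $|h|\le c$ and $h'=c$, so Lemma 3 applies. By Stokes' theorem,
$$2\hbar=\frac{c\alpha}{2}\le\int_{S'}u^*\big(\omega+d(h\lambda)\big)\le\int_Su^*\omega+\int_{\partial S}u^*(h\lambda).$$
The boundary term is zero in case (i), and at most $c\hbar\le\hbar$ in case (ii). ∎

**Lemma 5.** *Let $u:S\to(W,J_L)$ be holomorphic of energy less than $\epsilon$, with $S$ compact and connected. Suppose that $\{2\le a\le L-2\}$ meets $u(S)$ and contains $u(\partial S)$. Then $u(S)$ lies in the neck, and*
$$\int_S u^*\big(\omega+c\,a^{-2}\sigma\big)\le\tfrac23\hbar.\tag{2}$$

*Proof.* If $u$ left the neck, it would pass through a point $p$ with $a(p)\in\{\frac32,L-\frac32\}$. By (1), $\Omega\ge\frac c8(\omega+\sigma)$ on $B(p)$. Monotonicity would then give energy at least $c\alpha/8=\hbar/2>\epsilon$. So $u$ stays in the neck, and (2) follows from (1). ∎

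## 4. Finding annuli

The next lemma is purely topological.

**Lemma 6.** *Let $f$ be a continuous function on a closed connected oriented surface $\Sigma$ of genus at most $G$. Call $b\in(\min f,\max f)$ regular if $f$ is a smooth submersion near $f^{-1}(b)$. There are compact subsurfaces $V_b$, indexed by the regular values, such that:*

1. *$\partial V_b$ is nonempty and lies in $f^{-1}(b)$, and $1-2G\le\chi(V_b)\le1$.*
2. *If $b<b'$, then $V_b\subset\operatorname{int}V_{b'}$, and every component of $V_{b'}\setminus\operatorname{int}V_b$ meets both $\partial V_b$ and $\partial V_{b'}$.*

*Proof.* Fix a minimum point $p$ and a maximum point $q$ of $f$. Let $U_b$ be the component of $\{f>b\}$ containing $q$. Let $V_b$ be the component of $\Sigma\setminus U_b$ containing $p$.

Every other component of $\Sigma\setminus U_b$ is attached to $\overline{U_b}$. Hence $V_b$ and $\Sigma\setminus\operatorname{int}V_b$ are both connected surfaces with nonempty boundary. Their Euler characteristics are at most $1$ and add up to $\chi(\Sigma)\ge2-2G$. This proves the first claim.

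If $b<b'$, then $\overline{U_{b'}}\subset U_b$, so $V_b\subset\operatorname{int}V_{b'}$. Let $A$ be a component of $V_{b'}\setminus\operatorname{int}V_b$. It contains neither $p$ nor $q$. If $A$ missed $\partial V_b$, it would be open and closed in the connected surface $V_{b'}$, which contains $p$. If it missed $\partial V_{b'}$, it would be open and closed in the connected surface $\Sigma\setminus\operatorname{int}V_b$, which contains $q$. Both are impossible. ∎

**Proposition 7.** *Assume $(*)$. There are a number $R$, a sequence $R_k\to\infty$, and $J$-holomorphic maps*
$$u_k:[0,T_k]\times S^1\to[1,\infty)\times M$$
*that satisfy (2) and have $a\circ u_k(0,\cdot)=R$ and $a\circ u_k(T_k,\cdot)=R_k$.*

*Proof.* **Choosing a component.** For each $L$, take the nodal $J_L$-holomorphic curve given by $(*)$. The function $a$ takes every value in $[1,L-1]$ on it. Consider its nonconstant irreducible components that meet $\{2\le a\le L-2\}$. By Lemmas 5 and 4(i), each has energy at least $\epsilon$. So the ranges of $a$ on these components are at most $E/\epsilon$ closed intervals, and they cover $[2,L-2]$.

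Choose $L_k\to\infty$ so that the number of intervals is constant and their endpoints converge in $[1,\infty]$. One interval must have bounded left endpoint and right endpoint tending to infinity. Otherwise a sufficiently large fixed number would eventually be uncovered.

We thus obtain holomorphic maps $v_k:\Sigma_k\to(W,J_{L_k})$ of energy at most $E$, where $\Sigma_k$ is a smooth closed connected surface of genus at most $G$. The functions $f_k=a\circ v_k$ have bounded minima, and $\max f_k\to\infty$.

**The pigeonhole argument.** By Sard's theorem, choose $2<b_1<b_2<\cdots\to\infty$ so that each $b_j$ is regular for $f_k$, in the sense of Lemma 6, for all large $k$. Let $V_b^k\subset\Sigma_k$ be the subsurfaces given by that lemma, and put
$$Q_k(b)=1-\chi(V_b^k)+\frac1\epsilon\int_{V_b^k}v_k^*\Omega\ \in\ [0,\,2G+E/\epsilon].$$
For $b<b'$,
$$Q_k(b')-Q_k(b)=\sum_A\Big(-\chi(A)+\frac1\epsilon\int_Av_k^*\Omega\Big),\tag{3}$$
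where $A$ runs over the components of $V^k_{b'}\setminus\operatorname{int}V^k_b$. Each $A$ has at least two boundary circles. So $\chi(A)\le0$, with equality only for an annulus. In particular $Q_k$ is nondecreasing.

Pass to a diagonal subsequence so that $q_j=\lim_kQ_k(b_j)$ exists for every $j$. The sequence $q_j$ is bounded and nondecreasing, so there is an $i$ with $q_j-q_i<1$ for all $j>i$.

For each $j>i$, choose $k$ so large that $Q_k(b_j)-Q_k(b_i)<1$ and $b_j\le L_k-2$. By (3), the surface $\Sigma_k$ contains an annulus of energy less than $\epsilon$, with one boundary circle at level $b_i$ and the other at level $b_j$. By Lemma 5, this annulus maps into the neck and satisfies (2). Finally, identify each annulus conformally with a cylinder $[0,T]\times S^1$, put $R=b_i$, and reindex. ∎

## 5. Proof of Theorem 2

Take the maps $u_k$ of Proposition 7, and write $a_k=a\circ u_k\ge1$. In the coordinates $(s,t)$, the area density of $u_k$ is $|\partial_su_k|^2=|\partial_tu_k|^2$. So (2) gives
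$$\iint\frac{|\partial_su_k|^2}{a_k^2}\,ds\,dt=\iint\frac{|\partial_tu_k|^2}{a_k^2}\,ds\,dt\le\frac{2\hbar}{3c}<1.\tag{4}$$
It also gives $\int u_k^*\omega<\hbar$. Therefore Lemma 4 has two consequences.

**(A)** On any subcylinder $S=[s,s']\times S^1$, we have $\min_{\partial S}a_k-1\le a_k\le\max_{\partial S}a_k+1$. This follows from case (i).

**(B)** If $\min_t a_k(s,t)\le R_k-1$, then the loop $u_k(s,\cdot)$ has length greater than $\hbar$. This follows from case (ii), applied to the minimum of $a_k$ on $[s,T_k]\times S^1$.

**Convergence.** By (4) and the Cauchy–Schwarz inequality,
$$\int_{S^1}\log a_k(s,t)\,dt\le\log R+\sqrt s .\tag{5}$$
Taking $s=T_k$ shows that $T_k\to\infty$.

Fix $N$ and let $k$ be large. By (4), there is $s\in[N,N+1]$ with $\int_{S^1}|\partial_t\log a_k(s,t)|\,dt\le1$. By (5), $\log a_k\le\log R+\sqrt{N+1}+1$ on this circle. Then (A) gives
$$1\le a_k\le Re^{1+\sqrt{N+1}}+1\qquad\text{on }[0,N]\times S^1 .$$
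So on $[0,N]\times S^1$ the maps $u_k$ stay in a compact set, and by (4) their areas are bounded. A sphere bubble $v$ would have $\int v^*\omega\le\frac23\hbar$, contradicting Lemma 4(i). Hence a diagonal subsequence converges in $C^\infty_{\rm loc}$ to a holomorphic map
$$u:(0,\infty)\times S^1\to[1,\infty)\times M .$$
By Fatou's lemma, $u$ satisfies (2) and (4).

**Properness.** Put
$$\mu(s)=\min_t a(u(s,t)),\qquad \ell(s)=\int_{S^1}\frac{|\partial_tu(s,t)|}{a(u(s,t))}\,dt .$$
By (4), $\int_0^\infty\ell(s)^2\,ds\le1$. So $\ell(s_j)\to0$ along some sequence $s_j\to\infty$.

On the loop $u(s,\cdot)$, the function $\log a$ oscillates by at most $\ell(s)$, so $a\le\mu(s)e^{\ell(s)}$ there. Since $R_k\to\infty$, (B) applies for each fixed $s$ and all large $k$. Therefore
$$\hbar\le\operatorname{length}u(s,\cdot)\le\mu(s)\,e^{\ell(s)}\,\ell(s),$$
and hence $\mu(s_j)\to\infty$.

Now apply (A) to $[s_j,T_k]\times S^1$ and let $k\to\infty$. This gives
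$$a\circ u\ge\mu(s_j)-1\qquad\text{on }[s_j,\infty)\times S^1 .$$
Thus $a(u(s,t))\to\infty$ as $s\to\infty$, uniformly in $t$. The restriction of $u$ to $[1,\infty)\times S^1$ is therefore proper, and (2) gives the required integral bound. ∎

## 6. Proof of Theorem 1

It remains to verify $(*)$. Here we use the same existence results for closed curves as [P2].

**Case (GW).** A Gromov–Witten invariant can be computed with any tame almost complex structure, and it vanishes if no stable map satisfies its constraints (see [Pa, §9], and [HWZ, Sc] for the polyfold formulation). Let the nonzero invariant have genus $g$ and class $\beta$. Then every tame structure admits a connected stable map of arithmetic genus $g$ and energy $\Omega(\beta)$ that meets $Y_-$ and $Y_+$. So $(*)$ holds with $\delta=\min_{Y_-\cup Y_+}|H|$.

**Case (SW).** Put $K=-c_1(W)\neq0$. Since $b_2^+>1$, Taubes' Gromov invariant of $\mathrm{PD}(K)$ is $\pm1$ [T1, T2]. This invariant can be computed with any generic tame structure ([Mc]; see also [IP]). We use the following consequence. For a $C^\infty$-dense set of tame structures,
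$$\mathrm{PD}(K)=\sum_i m_i[C_i],\qquad m_i\ge1,$$
where the $C_i$ are disjoint, embedded, closed connected holomorphic curves.

Each $C_i$ has energy at most $K\cdot[\Omega]$. By adjunction, its genus $g_i$ satisfies
$$2g_i-2=(1+m_i)\,C_i^2 .$$
If $C_i^2<0$, this forces $g_i=0$, $m_i=1$ and $C_i^2=-1$. There are at most $b_2^-$ such curves, since they are disjoint. As $K^2=\sum m_i^2C_i^2$, every other curve has
$$g_i\le1+m_i^2C_i^2\le1+K^2+b_2^- .$$

Choose $\delta>0$ so that $H$ has no critical value in $[-\delta,\delta]$. The inclusions $\{H\le-\delta\}\subset\{H\le0\}\subset\{H\le\delta\}$ are then homotopy equivalences. Since $K$ is nonzero on $\{H\le-\delta\}$, some $C_i$ meets this set. Since $\Omega$ is exact on $\{H\le\delta\}$, the same $C_i$ meets $\{H\ge\delta\}$.

This proves $(*)$ for a dense set of tame structures, with uniform constants. The sets $\{H\le-\delta\}$ and $\{H\ge\delta\}$ are closed, so Gromov compactness for closed curves of bounded genus and energy [Y] extends $(*)$ to every tame structure. Theorem 1 now follows from Theorem 2. ∎
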